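\documentstyle[pra,aps,preprint]{revtex}
\begin{document}
\draft
\title{Unitarity Limit of the Kondo Resistivity in High-T$_{\rm c}$ Cuprates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine the largest resistivity that dilute impurities can produce in
a two-dimensional metal with an arbitrary Fermi line. If each impurity
couples to $r$ spin orbitals, then
$\rho_{\rm res.}\le 64\pi^3(\hbar/e^2)\,r\,n_{\rm imp.}/L^2$
($L$: length of the Fermi line summed over spin). The bound holds for every
interaction at the impurity, with inelastic scattering, skew scattering and
all vertex corrections included. It is attained on every centrosymmetric
Fermi line. For elastic scatterers of any range, $r$ can be replaced by a
number fixed by the phase shift sums. The Nagaosa--Lee values
$4\hbar n_{\rm imp.}/e^2(1-x)$ and $4\hbar n_{\rm imp.}/e^2x$ for Zn at hole
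concentration $x$ are the extremal cases of this result. The first is out of
reach for a single-site impurity when the spinon Fermi line is hole-like.
The second can be reached by such an impurity in the SU(2) theory, whereas
four spin-degenerate hole pockets allow at most one quarter of it.
\end{abstract}

\narrowtext
Unitarity limits the cross section of an impurity in each partial wave, and
the Kondo effect drives a magnetic impurity to this limit at low
temperature. For s-wave scattering on a circular Fermi line, the residual
resistivity per plane is
\begin{equation}
\rho_{\rm res.}=\frac{4\hbar}{e^2}\frac{n_{\rm imp.}}{n}\sin^2\delta ,
\label{swave}
\end{equation}
where $n_{\rm imp.}$ and $n$ are the impurity and carrier densities and
$\delta$ is the phase shift. In the cuprates the nonmagnetic ion Zn induces a
local moment and scatters very strongly \cite{alloul}. The data have been
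fitted by eq.(\ref{swave}) with $\delta=\pi/2$, using $n=x$ in underdoped
samples and $n=1-x$ in overdoped ones \cite{chien,fukuzumi}. The absolute
value depends on the extrapolation to $T=0$, and about half of the unitary
value with $n=x$ has been reported at $x=0.15$ \cite{karpinska}.

Nagaosa and Lee \cite{nl} obtained both fits from spin-charge separation and
the Friedel sum rule. In their U(1) theory, Kondo screening gives the spinons
the phase shift $\pi/2$, so that $n=1-x$. In the SU(2) theory \cite{su2},
moment formation displaces $\pm1/2$ holon of each of two flavors, so that
$n=x$. Both arguments assume a circular Fermi line, a single partial wave,
elastic scattering, and a sharply peaked energy distribution.

Later work has put these assumptions in doubt. Magnetic correlations spread
the scatterer over many sites and can carry the resistivity past the s-wave
limit \cite{poilblanc,kontani}. The pseudogap metal has been described by
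several small pockets \cite{flstar,yrz,kaul}, and elongated pockets have been
inferred from the Yamaji effect \cite{chan}. The available theory covers parts
of this situation. For an interacting impurity in one partial wave, vertex
corrections vanish and the resistivity is fixed and bounded by the
one-particle $S$ matrix \cite{bickers,al,borda}. For a given elastic
potential, it can be computed on a realistic Fermi surface \cite{mertig}.
The variational principle bounds it once a symmetric collision operator is
known \cite{ziman,lucas}. None of these tells us how large the resistivity
can be for an unknown correlated cluster on a general Fermi line. There,
channels of both parities are active and the one-particle $S$ matrix is not
enough. We answer this question below with the sharp constant, and then apply
the answer to the two doping regions.

Let us first define the problem. We set $\hbar$ and the area per Cu equal to
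one, and restore $\hbar$ in the results. The host is a lattice of free
fermions with one-body Hamiltonian $h$ and energies $\epsilon_k$, measured
from the chemical potential. The fermions may be electrons or mean-field
partons, and $k$ includes band, spin and flavor. One impurity adds to the
Hamiltonian $H$ an arbitrary Hermitian operator $W$ of even fermion parity.
This operator is built from finitely many localized host spin orbitals $g_j$,
with smooth Bloch amplitudes $g_j(k)$, and from finitely many spins and levels
of the impurity itself. Kondo, Anderson and Hubbard clusters are included.

We write $\oint dk$ for the arc length integral over all contours
$\epsilon_k=\epsilon$, and $L(\epsilon)$ for their total length. The velocity
is $\vec v$, the unit normal is $\vec\nu=\vec v/|\vec v|$, and functions on
the contours carry the measure $d\mu=dk/4\pi^2|\vec v|$. An energy is called
regular if near it the bands are smooth, $\vec v\ne0$, and the $g_j(k)$ span a
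space of constant dimension on the contours. We assume that almost every
energy is regular. In the applications only isolated energies, such as band
edges, saddle points and nodes, are excluded.

As in Ref.\cite{nl}, we work to leading order in $n_{\rm imp.}$. The
resistivity is then given by the kinetic equation with the exact collision
term of one impurity. Write the distribution as $f-f'\phi_k$, with $f$ the
Fermi function. For real functions $\phi$ and $\psi$, let
$\Phi=\sum_k\phi_kc^\dagger_kc_k$ and $\Psi=\sum_k\psi_kc^\dagger_kc_k$. The
collision term is the memory matrix \cite{mori}
\begin{equation}
\Gamma(\psi,\phi)=\lim_{\eta\to0}\lim_{V\to\infty}\Gamma_\eta(\psi,\phi),
\qquad
\Gamma_\eta(\psi,\phi)=\int_0^\infty dt\,e^{-\eta t}
(\dot\Psi(t)|\dot\Phi).
\label{gamma}
\end{equation}
Here $V$ is the area, $\dot X=i[H,X]$, and
$(X|Y)=\int_0^\beta d\tau\langle e^{\tau H}\delta Xe^{-\tau H}\delta Y\rangle$
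is the Kubo product in the interacting Gibbs state, with
$\delta X=X-\langle X\rangle$. Thus $\Gamma(\psi,\phi)$ is the steady rate at
which one impurity destroys $\Psi$ in a medium with distribution $\phi$. In a
field $\vec E$ the kinetic equation reads, for all $\psi$,
\begin{equation}
n_{\rm imp.}\Gamma(\psi,\phi)=e\vec E\cdot\vec J[\psi],\qquad
\vec J[\psi]=\int d\epsilon\,(-f')\oint\frac{dk}{4\pi^2}\,\vec\nu\,\psi ,
\label{kin}
\end{equation}
and the current is $\vec j=e\vec J[\phi]$. The existence of the limit
(\ref{gamma}) and of a bounded solution is part of this description. If a
portion of the Fermi line is not scattered, a small background rate is added
and removed at the end. We define $\rho^{-1}=(\sigma_{xx}+\sigma_{yy})/2$,
which gives the usual resistivity in a tetragonal crystal.

Our central result is an inequality for $\Gamma$. {\it For every smooth $\psi$
with compact support in the regular energies, and every bounded $\phi$,}
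\begin{equation}
2\Gamma(\psi,\phi)\le\Gamma(\phi,\phi)+B[\psi],\qquad
B[\psi]=\frac2\pi\int d\epsilon\,(-f')\oint dk\,p(k)\,\psi_k^2 ,
\label{key}
\end{equation}
{\it where $p\ge0$ and $\oint p\,dk\le r$.} The weight has the form
$p\,dk=\sum_jw_j|u_j|^2d\mu$, with orthonormal functions $u_j$ on the contours.
The inequality holds in each of the following three cases.

(a) $W$ is arbitrary and $T>0$. The $u_j$ are a basis for the span of the
$g_j(k)$ on the contours, $w_j=1$, and $r$ is the dimension of this span. In
particular $r$ is at most the number of coupled spin orbitals, and $B$ does
not depend on the form or strength of $W$.

(b) The scattering is elastic and of any range, with eigenchannels $u_j$ and
eigenphases $\delta_j$. Within each conserved species $\alpha$ the $\delta_j$
have a common sign, and their sum obeys $|\Delta_\alpha|\le\pi/2$. Then
$w_j=\sin^2\delta_j$ and $r=\sum_\alpha\sin^2\Delta_\alpha$. At the Fermi
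level, $\Delta_\alpha/\pi$ is the displaced particle number by the Friedel sum
rule.

(c) The scattering is elastic and of any range, the $\delta_j$ have any signs,
and $\Gamma$ is symmetric, as it is under time reversal and inversion. Then
$w_j=0.725|\delta_j|$ and $r=2.28\sum_j|\delta_j|/\pi$.

We postpone the proof to the end and draw the consequences first.
Equation (\ref{kin}) gives
$\vec j\cdot\vec E=n_{\rm imp.}\Gamma(\phi,\phi)$, and with eq.(\ref{key}),
\begin{equation}
\vec j\cdot\vec E\ge2e\vec E\cdot\vec J[\psi]-n_{\rm imp.}B[\psi].
\label{var}
\end{equation}
The unknown collision term has dropped out. We choose
$\psi=\ell(\epsilon)\,e\vec E\cdot\vec\nu$ and add the results for two
perpendicular fields. Since $\nu_x^2+\nu_y^2=1$,
\begin{equation}
\frac{\sigma_{xx}+\sigma_{yy}}{e^2}\ge\int d\epsilon\,(-f')
\left[\frac{\ell L}{2\pi^2}-\frac2\pi n_{\rm imp.}r\ell^2\right].
\end{equation}
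Letting the smooth function $\ell$ approach $L/8\pi rn_{\rm imp.}$, we obtain
\begin{equation}
\frac1\rho\ge\frac1{\rho_*}\equiv\frac{e^2}{64\pi^3\hbar\,n_{\rm imp.}}
\int d\epsilon\,(-f')\frac{L(\epsilon)^2}{r(\epsilon)} .
\label{finiteT}
\end{equation}
At a regular Fermi level the limit $T\to0$ is
\begin{equation}
\rho_{\rm res.}\le\rho_*
=\frac{64\pi^3\hbar}{e^2}\frac{r\,n_{\rm imp.}}{L^2}.
\label{main}
\end{equation}
Suppose the Fermi line consists of $N$ pockets of equal area, counting spin
and flavor, which together hold $n$ carriers. The isoperimetric inequality
says that $\kappa\equiv L^2/16\pi^3Nn\ge1$, with equality only for circles.
Hence
\begin{equation}
\rho_{\rm res.}\le\frac{4\hbar}{e^2}\frac{n_{\rm imp.}}{n}\,
\frac{r}{\kappa N}.
\label{pockets}
\end{equation}
The unitary value of eq.(\ref{swave}) is the case $r=N=2$, $\kappa=1$. The
role of the perimeter in the conductivity is familiar from
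Refs.\cite{ong,haldane}, where the mean free path is an input. Here the trial
value $L/8\pi rn_{\rm imp.}$ is set by the channel count.

The constant in eq.(\ref{main}) cannot be lowered. For elastic scattering the
collision term is the Boltzmann term with the exact $T$ matrix \cite{lk}. In
terms of the on-shell $S$ matrix it is
\begin{equation}
\Gamma(\psi,\phi)=\frac1{2\pi}\int d\epsilon\,(-f')\,
{\rm tr}\,[\psi(\phi-S\phi S^\dagger)] .
\label{elastic}
\end{equation}
Take $T=0$, a centrosymmetric Fermi line, and $S=1+(e^{2i\delta}-1)P$, where
$P$ projects on $r$ orthonormal even functions $u_j$. For odd $\phi$ we have
$P\phi P=0$, and the trace equals $4\sin^2\delta\oint p\,\psi\phi\,dk$ with $p$
as in (a). Equation (\ref{kin}) is then solved by
$\phi=e\vec E\cdot\vec\nu/(8\pi n_{\rm imp.}p\sin^2\delta)$, which gives
\begin{equation}
\rho_{\rm res.}=\frac{64\pi^3\hbar}{e^2}\frac{r\,n_{\rm imp.}}{L^2}\,
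\frac{\sin^2\delta}{\lambda},\qquad
\lambda=\frac1{L^2}\oint p\,dk\oint\frac{dk}p\ge1 .
\label{exact}
\end{equation}
To make $\lambda=1$, put $\theta=4\pi s/L_c$ on each closed component of length
$L_c$, with $s$ the arc length. Inversion either shifts $s$ by $L_c/2$ or
exchanges two components, on which we choose $\theta$ to match. The functions
$u_j\propto|\vec v|^{1/2}e^{ij\theta}$, $j=1,\dots,r$, are therefore even and
orthogonal, and $p=r/L$. Extend them smoothly to orbitals $g_j$ and hybridize
these with $r$ impurity levels. If the level matrix cancels the Hermitian part
of the self-energy at the Fermi level, then $S=1-2P$. Thus eq.(\ref{main}) is
attained for every integer $r$ on every centrosymmetric Fermi line. One such
channel for each of two identical species, with $\delta=\pm\Delta$, attains the
bound in case (b).

Experiments usually measure the shift of $\rho(T)$ in the presence of host
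scattering. Let a symmetric nonnegative host term $\Gamma_0$ be added to the
left side of eq.(\ref{kin}). It subtracts $\Gamma_0(\psi,\psi)$ from the right
side of eq.(\ref{var}). Write the solution without impurities as
$e\vec E\cdot\vec\Lambda_k$, and let $\rho_0$ be its resistivity. For
$T\ll E_F$ we have $\rho_0^{-1}=e^2L\bar\Lambda/8\pi^2$, where $\bar\Lambda$ is
the average of $\vec\nu\cdot\vec\Lambda$ with weight $(-f')\,d\epsilon\,dk$.
Taking $\psi$ proportional to this solution and optimizing the coefficient
gives
\begin{equation}
\rho(T)-\rho_0(T)\le\rho_*\,\bigl(\max|\vec\Lambda|/\bar\Lambda\bigr)^2 .
\label{host}
\end{equation}
For a constant host mean free path the shift obeys the same bound as
$\rho_{\rm res.}$. Otherwise the numbers below must be corrected by the last
factor.

Now let us turn to the spin-charge separated states. Each parton species feels
a force $\vec F_\alpha$, which contains the internal gauge field
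$\vec{\cal E}$. This field adjusts itself so that the total gauge current
vanishes, and hence does no work. Therefore
$\vec j\cdot\vec E=\sum_\alpha\vec F_\alpha\cdot\vec J_\alpha[\phi]
=n_{\rm imp.}\Gamma(\phi,\phi)$ still holds. Let each orbital $g_j$ belong to
one species, and let the bands and the weights $p$ have fourfold symmetry.
Choosing $\psi=\ell_\alpha\vec F_\alpha\cdot\vec\nu$ for species $\alpha$, we
find
\begin{equation}
\vec j\cdot\vec E\ge\sum_\alpha
\frac{|\vec F_\alpha|^2}{e^2\rho_{*\alpha}} ,
\label{gauge}
\end{equation}
with $\rho_{*\alpha}$ given by eq.(\ref{finiteT}) for that species. The
impurity may couple the fermion species to each other in any way, so drag
between them is included. Minimizing over $\vec{\cal E}$ yields the
Ioffe--Larkin rule \cite{ioffe} as an inequality.

We begin with the U(1) theory of the optimal and overdoped regions, where the
forces on spinons and holons are $\vec{\cal E}$ and $e\vec E+\vec{\cal E}$. We
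keep the hypothesis of Ref.\cite{nl} that Zn does not scatter the holons, so
that they enter eq.(\ref{gauge}) with their own resistivity. For a single-site
impurity, case (a) gives $r=2$ whether or not the moment is screened. For a
screened scatterer of any size with phase shifts of one sign, the Friedel sum
is $\pi/2$ per spin and case (b) gives $r=2$ again. In both situations, for
degenerate spinons,
\begin{equation}
\rho(T)\le\frac{4\hbar}{e^2}\frac{n_{\rm imp.}}{\kappa n}
+\rho_{\rm holon}(T).
\label{u1}
\end{equation}
For a single-site Kondo singlet with $\delta=\pi/2$, eq.(\ref{exact}) gives the
residual term exactly, with $\kappa$ replaced by $\kappa\lambda$ and
$p\propto1/|\vec v|$. If the spinon Fermi line closes around the zone center,
then $n=1-x$, and the Nagaosa--Lee formula is the extremal case
$\kappa=\lambda=1$. If it closes around the zone corner, then $n=1+x$. The
residual term is then at most $(1-x)/(1+x)$ times their value, which is $2/3$
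at $x=0.2$.

The thermal width of the holon distribution required a separate assumption in
Ref.\cite{nl}. The bound needs no such assumption. Equation (\ref{elastic})
also holds for bosons, with $f$ replaced by the Bose function, and so does the
elastic version of case (a). For parabolic bands $L^2\ge4\pi NA(\epsilon)$,
where $A$ is the total enclosed area. Integration by parts gives
$\int(-f')A\,d\epsilon=4\pi^2n$ for either statistics. Hence
eq.(\ref{finiteT}) implies $\rho\le4\hbar rn_{\rm imp.}/e^2Nn$ at every
temperature.

Next we consider the underdoped region, and compare with
$\rho_x=4\hbar n_{\rm imp.}/e^2x$. The N\'eel state has two pockets per spin,
so $N=4$. A single-site impurity gives at most $\rho_x/2$, whatever its moment.
An extended elastic scatterer of unit charge, in case (c) with phase shifts of
one sign, gives at most $0.57\rho_x$. The deficit that Ref.\cite{nl} found for
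two particular sets of phase shifts is therefore general. The holon metal of
Ref.\cite{kaul} also has $N=4$, and obeys the bound $\rho_x/2$ when one orbital
of each gauge charge is coupled.

In the SU(2) theory the holons $b_1$ and $b_2$ have one pocket each, with $x/2$
particles, and feel the forces $e\vec E\pm\vec{\cal E}$. We treat them as
fermions, following Ref.\cite{nl}. For each flavor $r=1$, either by (a) when
the impurity acts on the holons at one site, or by (b) with
$\Delta_\alpha=\pm\pi/2$. Dropping the nonnegative spinon term in
eq.(\ref{gauge}) and using
$|e\vec E+\vec{\cal E}|^2+|e\vec E-\vec{\cal E}|^2\ge2e^2E^2$, we obtain
\begin{equation}
\rho_{\rm res.}\le\frac{4\hbar}{e^2}\frac{n_{\rm imp.}}{\kappa x}.
\label{su2}
\end{equation}
In case (a) the holons on that site may interact in any way with a spinon
cloud of any finite size. The bound is reached for isotropic pockets and
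$\delta=\pm\pi/2$, which is the second Nagaosa--Lee formula.

A fractionalized Fermi liquid or Yang--Rice--Zhang state \cite{flstar,yrz} with
four spin-degenerate pockets has $N=8$. Then $r=2$ gives at most
$\rho_x/4\kappa$, independently of the coherence factors. This covers any
impurity coupled to one orbital per spin, and any nonmagnetic elastic scatterer
of unit charge with phase shifts of one sign. An ellipse with semiaxes $k_1$
and $k_2$ has perimeter at least $\pi(k_1+k_2)$, so the aspect ratio $2.6$
reported for HgBa$_2$CuO$_{4+\delta}$ \cite{chan} means $\kappa>1.24$. With
pockets of this shape, reaching $\rho_x$ takes at least ten coupled spin
orbitals, or $\sum_j|\delta_j|/\pi>4.3$ in case (c). Even $\rho_x/2$ takes
five spin orbitals. Since case (a) allows any impurity spin, its bounds apply
to Ni as well as to Zn.

For an extended cloud and finite-range hopping, $r$ is limited by the
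boundary. If an orbital $g$ of the cloud has no hopping to the outside, then
$(h-\epsilon)g$ is a combination of cloud orbitals that vanishes on the
contour. These relations are independent, because $h$ has no finitely
supported eigenvector at a regular energy. Hence $r$ is at most the number of
spin orbitals on the boundary, however strong the correlations inside. On a
large hole-like Fermi line, a cloud needs $r\ge2(1+x)/x$ to produce $\rho_x$,
which is 22 at $x=0.1$.

It remains to prove eq.(\ref{key}). We start with elastic scattering, at a
fixed energy and with $\sum_j|\delta_j|<\infty$. In the eigenbasis of $S$, let
$\delta_{jl}=\delta_j-\delta_l$. Then
\begin{eqnarray}
{\rm tr}\,[\phi(\phi-S\phi S^\dagger)]
&=&2\sum_{jl}|\phi_{jl}|^2\sin^2\delta_{jl},\nonumber\\
{\rm tr}\,[\psi(\phi-S\phi S^\dagger)]
&=&2\sum_{jl}\psi_{lj}\phi_{jl}\,z_{jl}\sin\delta_{jl},
\label{traces}
\end{eqnarray}
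with $z_{jl}=-ie^{i\delta_{jl}}$. Suppose that $|z_{jl}|^2\le w_j+w_l$ whenever
$\sin\delta_{jl}\ne0$. Applying $2|XY|\le|X|^2+|Y|^2$ to each term, we see that
twice the second trace exceeds the first by at most
\begin{equation}
2\sum_{jl}|\psi_{jl}|^2(w_j+w_l)=4\oint p\,\psi^2\,dk .
\end{equation}
With eq.(\ref{elastic}) this is eq.(\ref{key}). If only $r$ channels scatter,
the condition holds with $w_j=1$ on these channels and $w_j=0$ on the rest.
This proves the elastic version of (a).

For (b) we use the fact that $\psi$ and $\phi$ commute. It implies
${\rm tr}\,\psi[X,\phi]=0$ for $X=(S-S^\dagger)/2i$. We may therefore add
$i[X,\phi]$ inside the second trace. The identity
\begin{equation}
1-e^{2i\delta_{jl}}+i(\sin2\delta_j-\sin2\delta_l)
=2\sin\delta_{jl}\,(\sin\delta_{jl}-2i\sin\delta_j\sin\delta_l)
\end{equation}
shows that eq.(\ref{traces}) then holds with $z_{jl}$ equal to the last
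bracket, for which
\begin{equation}
|z_{jl}|^2=\sin^2\delta_j+\sin^2\delta_l
-2\sin\delta_j\sin\delta_l\cos(\delta_j+\delta_l).
\end{equation}
Only pairs $j\ne l$ within one species contribute. For them the subtracted
term is nonnegative under (b), so we can take $w_j=\sin^2\delta_j$. The same
term equals $\sin^2(\delta_j+\delta_l)-\sin^2\delta_j-\sin^2\delta_l$. By
induction, $\sum_j\sin^2\delta_j\le\sin^2\Delta_\alpha$ within each species.

For (c), a symmetric nonnegative form obeys
$2\Gamma(\psi,\phi)\le\Gamma(\phi,\phi)+\Gamma(\psi,\psi)$. The first line of
eq.(\ref{traces}) gives $\Gamma(\psi,\psi)\le B[\psi]$, because
$\sin^2y\le0.725|y|$ for all real $y$.

For an interacting impurity no one-particle $S$ matrix describes the
collisions. Instead we replace $\Psi$ by an operator that agrees with it on the
impurity orbitals and evolves slowly in the free host. The use of slow
operators to bound transport is in the spirit of Mazur's inequality
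\cite{mazur}. The proof has three steps. For a Hermitian one-body operator $a$
we write $\hat a=\sum a_{kk'}c_k^\dagger c_{k'}$, and a subscript 0 means
$W=0$.

First, the impurity has only a bounded effect on susceptibilities:
\begin{equation}
|(\hat a|\hat a')-(\hat a|\hat a')_0|\le C\,\|a\|\,\|a'\| .
\label{lemma}
\end{equation}
The norms are one-body operator norms, and $C$ is independent of $a$, $a'$ and
$V$. By polarization it is enough to treat $a=a'$ with $\|a\|=1$. We include
the impurity's own fermion levels in the one-body space, with $h=a=0$ on them.
Put $K=\hat h+\zeta\hat a$ and
$R(\zeta)={\rm Tr}\,e^{-\beta(K+W)}/{\rm Tr}\,e^{-\beta K}$. The difference in
eq.(\ref{lemma}) is $(\ln R)''(0)/\beta$. Define $\zeta_0$ by
$e^{\beta\|h\|}(e^{\beta\zeta_0}-1)=1/2$. For complex $|\zeta|\le\zeta_0$ we
have $\|e^{\beta(h+\zeta a)}-e^{\beta h}\|\le1/2$. Hence
$\gamma=(1+e^{\beta(h+\zeta a)})^{-1}$ exists, $\|\gamma\|\le2$, and $R$ is
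analytic.

The $m$th term of the Dyson series for $R$ is the free average of
$W(\tau_1)\cdots W(\tau_m)$, integrated over a simplex of volume $\beta^m/m!$.
Each fermion operator in $W(\tau)=e^{\tau K}We^{-\tau K}$ creates or destroys
an orbital of norm at most $e^{\beta(\|h\|+\zeta_0)}$. The average obeys Wick's
theorem, with $\langle c_i^\dagger c_j\rangle=\gamma_{ji}$ and
$\langle c_jc_i^\dagger\rangle=(1-\gamma)_{ji}$. As in the Araki--Wyss doubling
\cite{araki}, the same contractions arise in the vacuum of two auxiliary
fermions $d$ and $\bar d$ under the substitution
\begin{equation}
c_j\to d_j+\bar d_j^{\,\dagger},\qquad
c_i^\dagger\to\sum_l\bigl[(1-\gamma)_{li}\,d_l^\dagger
+\gamma_{li}\,\bar d_l\bigr].
\end{equation}
For a normalized orbital these operators have norm at most 5. Since $W$ is a
fixed polynomial, with bounded spin operators as coefficients, the average is
at most $M^m$ for some $M$ independent of $a$ and $V$. Thus $|R|\le e^{\beta M}$
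on the disc, while $R(0)\ge e^{-\beta\|W\|}$. Cauchy's estimates for $R'(0)$
and $R''(0)$ prove eq.(\ref{lemma}).

Second, we construct the slow operator. At each regular energy let
$G_{ij}=\int d\mu\,g_i^*g_j$, with pseudoinverse $G^+$. Then
$P=\sum_{ij}|g_i\rangle G^+_{ij}\langle g_j|$ projects on the span of the $g_j$.
Define
\begin{equation}
\tilde\psi=\psi P+P\psi-P\psi P
=\sum_j\bigl(|y_j\rangle\langle g_j|+|g_j\rangle\langle y_j|\bigr),
\end{equation}
where $y_j=\sum_i(1-P/2)\psi g_iG^+_{ij}$ is smooth and vanishes outside the
energy support of $\psi$. This operator satisfies
\begin{equation}
\tilde\psi g_j=\psi g_j,\qquad
{\rm tr}\,\tilde\psi^2=2\,{\rm tr}\,P\psi^2-{\rm tr}\,(P\psi P)^2
\le2\oint p\,\psi^2\,dk .
\label{tilde}
\end{equation}
Let $\chi(\epsilon)$ be a smooth cutoff with compact support in the regular
energies, equal to one on the energy support of $\psi$. With the Lorentzian
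$D_\eta(\omega)=\eta/\pi(\omega^2+\eta^2)$, put
\begin{equation}
a^0_{kk'}=\frac1V D_\eta(\epsilon_k-\epsilon_{k'})\sum_j
\bigl[y_j(k)\chi(\epsilon_{k'})g_j^*(k')
+\chi(\epsilon_k)g_j(k)y_j^*(k')\bigr].
\label{trial}
\end{equation}
All estimates below are taken after $V\to\infty$ at fixed $\eta$, when momentum
sums become integrals.

Applying $a^0$ to $g_i$ convolves $D_\eta$ with the smooth, compactly supported
functions $\chi G_{ji}$ and $\int d\mu\,y_j^*g_i$ of the energy. The
convolution multiplies their Fourier transforms by $e^{-\eta|t|}$, and so
changes them by $O(\eta)$ uniformly. By eq.(\ref{tilde}),
$\|(a^0-\psi)g_i\|=O(\eta)$. The density of states is bounded on the support
of $\chi$. Summing absolute values along the rows of eq.(\ref{trial}) therefore
gives $\|a^0\|=O(1)$ and $\|[h,a^0]\|=O(\eta|\ln\eta|)$.

Let $\Pi$ project on the span of the $g_j$ in the full one-body space. With
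$d_0=\psi-a^0$, set
\begin{equation}
a=a^0+d_0\Pi+\Pi d_0-\Pi d_0\Pi,\qquad q=i[h,a],\qquad \xi=\eta a-q .
\end{equation}
The correction $a-a^0$ has bounded rank and norm $O(\eta)$. Hence $\|q\|$ and
$\|\xi\|$ are $O(\eta|\ln\eta|)$. Moreover $ag_j=\psi g_j$ exactly, so that
$\Psi-\hat a$ commutes with $W$. Since $\Psi$ commutes with $\hat h$, we have
the operator identity
\begin{equation}
\dot\Psi=\dot{\hat a}-\hat q .
\label{ident}
\end{equation}

We also need the size of $\hat\xi$. Its free susceptibility is
\begin{equation}
(\hat\xi|\hat\xi)_0=\sum_{kk'}|\xi_{kk'}|^2\,
\frac{f(\epsilon_{k'})-f(\epsilon_k)}{\epsilon_k-\epsilon_{k'}} .
\end{equation}
The last factor lies between 0 and $\beta/4$, so the correction $a-a^0$ changes
the square root of this sum by only $O(\eta)$. The main part of $\xi_{kk'}$ is
$(\eta-i\omega)a^0_{kk'}$, with $\omega=\epsilon_k-\epsilon_{k'}$. We now use
$(\eta^2+\omega^2)D_\eta^2=(\eta/\pi)D_\eta$ and $D_\eta\to\delta(\omega)$. By
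eq.(\ref{lemma}) the interaction adds only $O(\eta^2\ln^2\eta)$. Therefore
\begin{equation}
\lim_{\eta\to0}\frac{(\hat\xi|\hat\xi)}\eta
=\frac1\pi\int d\epsilon\,(-f')\,{\rm tr}\,\tilde\psi^2\le B[\psi].
\label{norm}
\end{equation}

Third, we insert eq.(\ref{ident}) in the memory matrix. On Hermitian operators
the Kubo product is real, symmetric and nonnegative, and
$(\dot X|Y)=-(X|\dot Y)$. The operator
$Y=\int_0^\infty dt\,e^{-\eta t}\dot\Phi(-t)$ satisfies
$\dot Y+\eta Y=\dot\Phi$. It follows that
$\Gamma_\eta(\phi,\phi)=\eta(Y|Y)$, and
\begin{eqnarray}
\Gamma_\eta(\psi,\phi)&=&(\dot{\hat a}-\hat q|Y)
=(\hat\xi|Y)-(\hat a|\dot\Phi)\nonumber\\
&=&(\hat\xi|Y)+(\dot\Psi|\Phi)+(\hat q|\Phi).
\end{eqnarray}
By Kubo's identity $(\dot\Psi|\Phi)$ is proportional to
$\langle[\Psi,\Phi]\rangle$, which is zero. Since $q_{kk}=0$, we also have
$(\hat q|\Phi)_0=0$. Equation (\ref{lemma}) then makes $(\hat q|\Phi)$ of order
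$\eta|\ln\eta|$. The Schwarz inequality now gives
\begin{equation}
2\Gamma_\eta(\psi,\phi)\le\Gamma_\eta(\phi,\phi)
+\frac{(\hat\xi|\hat\xi)}\eta+O(\eta|\ln\eta|).
\end{equation}
With eq.(\ref{norm}) this proves case (a), for the limit (\ref{gamma}) or for
any of its limit points. No assumption was made about the strength of $W$, time
reversal, or the impurity fixed point.

In summary, we have found the maximal residual resistivity for a given Fermi
line and channel number, eq.(\ref{main}), and shown that no interaction at the
impurity can exceed it. The two Nagaosa--Lee formulas are its extremal cases
for isotropic bands. Away from these cases they are replaced by
eqs.(\ref{exact}), (\ref{u1}) and (\ref{su2}). The results hold in the
dilute-impurity kinetic theory of free or mean-field bands. They do not control
gauge fluctuations beyond the constraint on the gauge current, and they do not
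determine the actual phase shifts of Zn in the $t$-$J$ model. Finally, the
proof of eq.(\ref{key}) does not depend on the dimension. In three dimensions
the same trial function gives
$\rho_{\rm res.}\le384\pi^5\hbar\,r\,n_{\rm imp.}/e^2S_F^2$, with $S_F$ the
Fermi surface area summed over spin. This extends the unitarity limit for $d$
and $f$ impurities ($r=10$ and $14$) from the free electron gas to general
band structures.

\end{document}
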